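\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fits}{\sqsubseteq}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{One Simple Reduction from Formula-SAT for Both\\
Pattern Matching on Labeled Graphs and Subtree Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibney, Hoppenworth and Thankachan (SOSA'21) reduced satisfiability of de Morgan
formulas with $n$ variables and $s$ leaves to pattern matching on labeled graphs
(PMLG) and to subtree isomorphism. In each case the two parts of the instance
have sizes $\Oh(2^{n/2}s)$ and $\Oh(2^{n/2}s^2)$. They treat the two problems by
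separate inductions, each with its own gadgets.

We prove both theorems with a single induction. It uses two operations,
\emph{pair} and \emph{fork}, which take a few lines to implement for graphs and
for trees. Trees then need no OR gadget of their own, the final graph is a
single chain of blocks, and the binary alphabet and the degree bound of three
hold by construction.
\end{abstract}

\section{Introduction and Related Work}

Many quadratic lower bounds in fine-grained complexity start from CNF-SAT and
appeal to the Strong Exponential Time Hypothesis (SETH). Abboud, Hansen,
Vassilevska Williams and Williams~\cite{AHVW} showed that one can start from
much more expressive representations, in which case even a large
polylogarithmic speedup for the target problem yields new circuit lower bounds.
Abboud and Bringmann~\cite{AB} sharpened this connection through efficient
reductions from Formula-SAT, and Schepper~\cite{Schepper} carried it to
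restricted classes of regular expressions. Refutations of SETH were announced in
October 2026 (see the account in~\cite{Chukhin}), which adds to the interest of
reductions from general formulas.

Gibney, Hoppenworth and Thankachan~\cite{GHT} gave such reductions for the two
problems below. Their proofs are the simplest we know of, and our aim is to
simplify them further.

\head{Pattern Matching on Labeled Graphs (PMLG).}
The input is a string $P$ and a directed graph $G=(V,E)$ with labeled vertices.
We must decide whether $P$ \emph{occurs} in $G$, that is, whether the labels
along some path spell $P$. The general problem permits strings as labels, but
all our labels are single characters. In this setting the problem can be solved
in $\Oh(|V|+|E||P|)$ time~\cite{ALL}. Equi, Grossi, M\"akinen and
Tomescu~\cite{EGMT} gave a matching reduction from Orthogonal Vectors;
see~\cite{Equi} for a survey.

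\head{Subtree Isomorphism.}
The input consists of two rooted, unordered trees. An \emph{embedding} of $T_1$
in $T_2$ is an injective map on vertices that sends each parent--child pair to a
parent--child pair, and $T_1$ is \emph{contained} in $T_2$ if an embedding
exists. Some authors also require that root go to root; the two conventions will
agree on our instances. A tree is \emph{binary} if every vertex has at most two
children. For binary trees a quadratic algorithm is classical, and Abboud,
Backurs, Hansen, Vassilevska Williams and Zamir~\cite{ABHVZ} gave a matching
reduction from Orthogonal Vectors.

\head{Road Map.}
The rest of this section fixes notation and states the theorems.
Section~\ref{sec:pmlg} contains the induction and applies it to PMLG.
Section~\ref{sec:tree} applies the same induction to Subtree Isomorphism.
Section~\ref{sec:disc} has closing remarks.

\subsection{Formula-SAT}

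\noindent\textbf{de Morgan Formulas.}
A de Morgan formula is a rooted tree of gates. Its leaves, the input gates, carry
literals. Every other gate is the AND or the OR of its two children. The size $s$
counts the leaves.

\begin{problem}[Formula-SAT]
Decide whether a given de Morgan formula $F$ with $n$ variables and size $s$ has
a satisfying assignment.
\end{problem}

Unused variables can be deleted, so we assume $1\le n\le s$. Put
$k=\lceil n/2\rceil$ and $N=2^k=\Oh(2^{n/2})$. After adding a dummy variable when
$n$ is odd, an assignment consists of two halves $a,b\in\{0,1\}^k$. Running times
refer to a RAM whose words can address the output.

\subsection{Our Results}

We give new, self-contained proofs of the two main theorems of~\cite{GHT}.

\begin{thm}\label{thm:pmlg}
From $F$ one can compute a binary string $P$ and a DAG $G=(V,E)$ with binary
labels such that $P$ occurs in $G$ if and only if $F$ is satisfiable. Every
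vertex of $G$ has total degree (in-degree plus out-degree) at most three,
$|P|=\Oh(2^{n/2}s)$ and $|E|=\Oh(2^{n/2}s^2)$. The computation takes $\Oh(|E|)$
time.
\end{thm}

\begin{thm}\label{thm:tree}
From $F$ one can compute binary trees $T_1$ and $T_2$ such that $T_1$ is
contained in $T_2$ if and only if $F$ is satisfiable. Here
$|T_1|=\Oh(2^{n/2}s)$ and $|T_2|=\Oh(2^{n/2}s^2)$. The computation takes
$\Oh(|T_2|)$ time.
\end{thm}

The bounds are those of~\cite{GHT}, so the consequences drawn there for circuit
lower bounds and for shaving logarithmic factors are unchanged.

\head{What Is Simpler.}
The comparison is with the arXiv version of~\cite{GHT}.
\begin{itemize}
\item One induction replaces two. It works on $F$ directly, without the
intermediate Formula-Pair problem.
\item The OR gadget for trees disappears, along with its merged universal tree
and the analysis of which marked branch can map to which. The only argument about
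tree gadgets that remains is the short proof of Lemma~\ref{lem:trees}.
\item The final graph of~\cite{GHT}, following~\cite{EGMT}, has three
interconnected rows with many entry and exit markers. Ours is a chain of $2N-1$
blocks, and it works because any $N$ consecutive blocks include the middle one.
\item The graph written out in~\cite{GHT} uses three letters and has vertices of
total degree four, so it needs a further conversion to meet
Theorem~\ref{thm:pmlg}. Ours needs none.
\end{itemize}

\noindent\textbf{What Is Borrowed.}
The gate-by-gate plan comes from~\cite{AHVW,AB,GHT}, and \cite{GHT} already
remarks that its two reductions share an outline. Our OR rule is the one used for
graphs in~\cite{GHT}, and our input gadgets are essentially theirs. For graphs,
pair and fork are the concatenation and union of Thompson's
construction~\cite{Thompson}, with padding. Surrounding an instance with
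universal blocks is a device found in~\cite{BI,EGMT}, and \cite{EGMT} also uses
doubled letters as markers. The final assembly of the trees is that
of~\cite{ABHVZ}. Everything we use is proved below.

\section{Reduction from Formula-SAT to PMLG}\label{sec:pmlg}

\subsection{Technical Overview}

A pattern will record which leaves of $F$ are made true by $a$, and a graph that
depends on $b$ will test this record. A \emph{pair} runs two tests on two
separate parts of the pattern. A \emph{fork} offers a choice of two tests for the
same part. An AND gate is a pair, and the identity
\[
g_1\lor g_2=(g_1\land\mathrm{true})\lor(\mathrm{true}\land g_2)
\]
makes an OR gate a fork of two pairs. The choice of $b$ is a tree of forks. Only
the choice of $a$ requires anything specific to graphs.

\subsection{Reduction}

\noindent\textbf{Objects.}
An \emph{object} is a labeled DAG with one source and one sink, built as follows
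(Figure~\ref{fig:graphs}). Operations always act on fresh copies of their
arguments.
\begin{itemize}
\item The \emph{constants} $C_0$ and $C_1$ are the paths spelling $000$ and
$010$. The constant $C_*$ is the diamond whose two paths spell $000$ and $010$.
\item The \emph{pair} $\pair{Y}{Y'}$ joins the sink of $Y$ to the source of $Y'$
by an edge.
\item A \emph{fork} $[Y]$ or $[Y,Y']$ adds a new source with an edge to the source
of each argument, and a new sink with an edge from the sink of each argument.
Both new vertices are labeled~$0$. The arguments of $[Y,Y']$ must have the same
height.
\end{itemize}
Here the \emph{height} is the number of vertices on a source-to-sink path. It is
the same for all such paths: it equals $3$ for a constant, it adds under pairs,
and it grows by $2$ under forks. The \emph{size} counts vertices and edges.

Call an object \emph{plain} if it is built without $C_*$ and without two-argument
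forks. A plain object $X$ is a path, and we identify it with the string it
spells. Write $X\fits Y$ if some source-to-sink path of $Y$ spells $X$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  vtx/.style={circle,draw,inner sep=1.5pt},
  obj/.style={draw,minimum size=6.5mm}]
\node[vtx] (s) at (0,0) {$0$};
\node[vtx] (p) at (1,.55) {$0$};
\node[vtx] (q) at (1,-.55) {$1$};
\node[vtx] (t) at (2,0) {$0$};
\node[obj] (y) at (4,0) {$Y$};
\node[obj] (z) at (5.4,0) {$Y'$};
\node[vtx] (s2) at (7.4,0) {$0$};
\node[obj] (p2) at (8.6,.55) {$Y$};
\node[obj] (q2) at (8.6,-.55) {$Y'$};
\node[vtx] (t2) at (9.8,0) {$0$};
\foreach \i/\j in {s/p,s/q,p/t,q/t,y/z,s2/p2,s2/q2,p2/t2,q2/t2}
  \draw[->] (\i)--(\j);
\end{tikzpicture}
\caption{The constant $C_*$, the pair $\pair{Y}{Y'}$ and the fork $[Y,Y']$ as
graphs.}
\label{fig:graphs}
\end{figure}

\begin{lem}\label{lem:graphs}
The following rules hold, where $X$ and $X'$ are plain.
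\begin{enumerate}
\item[\textup{(R1)}] All constants have the same height. The height of a pair is
determined by the heights of its arguments, and that of a fork by the common
height of its one or two arguments. Each constant and each operation contributes
$\Theta(1)$ to the size and to the construction time.
\item[\textup{(R2)}] $C_0\fits C_*$, $C_1\fits C_*$ and $C_1\fits C_1$, but
$C_0\not\fits C_1$.
\item[\textup{(R3)}] If $X$ and $Y$ have the same height, then
$\pair{X}{X'}\fits\pair{Y}{Y'}$ if and only if $X\fits Y$ and $X'\fits Y'$.
\item[\textup{(R4)}] $[X]$ is related by $\fits$ to a fork if and only if
$X\fits Y$ for some argument $Y$ of that fork.
\end{enumerate}
\end{lem}

\begin{proof}
(R1) and (R2) restate the definitions. For (R3), a source-to-sink path of
$\pair{Y}{Y'}$ passes from $Y$ to $Y'$ after exactly as many vertices as $X$ has.
For (R4), the source-to-sink paths of a fork spell exactly the strings $0w0$ in
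which $w$ is spelled by a source-to-sink path of an argument.
\end{proof}

The next lemma is the only place where the formula is examined. Its proof uses
nothing about objects except the four rules.

\begin{lem}\label{lem:main}
In any family of objects obeying \textup{(R1)--(R4)}, we can construct plain
objects $X(a)$ for $a\in\{0,1\}^k$ and objects $U$ and $Y$, all of the same
height, such that for every $a$,
\[
X(a)\fits U,\qquad\text{and}\qquad
X(a)\fits Y\iff F(a,b)=1\text{ for some }b.
\]
The objects $X(a)$ and $U$ have size $\Theta(s)$, and $Y$ has size $\Oh(Ns^2)$.
Each is built in time linear in its size.
\end{lem}

\begin{proof}
For each gate $g$ we define a plain object $X_g$ that depends only on $a$, an
object $Y_g$ that depends only on $b$, and an object $U_g$ that depends on
neither.

\head{Invariants.}
\begin{enumerate}
\item $X_g$, $Y_g$ and $U_g$ have the same height, which does not depend on $a$
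or $b$.
\item $X_g\fits U_g$.
\item $X_g\fits Y_g$ if and only if $g$ is true under $(a,b)$.
\end{enumerate}

\noindent\textbf{Input Gate.}
Say that a half \emph{satisfies} $g$ if it assigns the variable of $g$ and makes
the literal true. Set
\[
X_g=\begin{cases}C_1&\text{if $a$ satisfies $g$,}\\ C_0&\text{otherwise,}\end{cases}
\qquad
Y_g=\begin{cases}C_*&\text{if $b$ satisfies $g$,}\\ C_1&\text{otherwise,}\end{cases}
\qquad U_g=C_*.
\]
Invariants 1 and 2 hold by (R1) and (R2). Also by (R2), $X_g\fits Y_g$ fails
exactly when neither half satisfies $g$, which is Invariant 3.

\head{AND and OR Gates.}
Let $X_i,Y_i,U_i$ be the objects of the children $g_i$ of $g$, for $i=1,2$. Set
\[
X_g=[\pair{X_1}{X_2}],\qquad U_g=[\pair{U_1}{U_2}],\qquad
Y_g=\begin{cases}
[\pair{Y_1}{Y_2}]&\text{if }g=g_1\land g_2,\\
[\pair{Y_1}{U_2},\pair{U_1}{Y_2}]&\text{if }g=g_1\lor g_2.
\end{cases}
\]
By (R1), all the pairs displayed have the same height, which gives Invariant 1.
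Now apply (R4) and (R3), recalling that $X_i\fits U_i$. We get $X_g\fits U_g$.
For an AND gate, $X_g\fits Y_g$ means that $X_1\fits Y_1$ and $X_2\fits Y_2$. For
an OR gate it means that $X_1\fits Y_1$ or $X_2\fits Y_2$. This gives
Invariant~3.

\head{Choosing $b$.}
Let $r$ be the output gate. Combine the $N$ objects $Y_r$, one for each $b$, two
at a time in $k$ rounds of forks, and call the result $Y$. Apply $k$ one-argument
forks to $X_r$ to get $X(a)$, and to $U_r$ to get $U$. The heights agree by (R1).
Using (R4) $k$ times, $X(a)\fits U$, and $X(a)\fits Y$ if and only if
$X_r\fits Y_r$ for some $b$. By Invariant 3, this says that $F(a,b)=1$ for
some~$b$.

\head{Size.}
The objects $X(a)$ and $U$ have size $\Theta(s+k)=\Theta(s)$. Each of the fewer
than $2s$ gates contributes $\Oh(1)$ to $Y_r$, and an OR gate also contributes
copies of $U_1$ and $U_2$, of size $\Oh(s)$. So $Y_r$ has size $\Oh(s^2)$ and $Y$
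has size $\Oh(Ns^2)$. Expanding the definitions from the top down writes each
object in linear time.
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:pmlg}]
Take the objects of Lemma~\ref{lem:main}, let $h$ be their height, and list
$\{0,1\}^k$ as $a_1,\dots,a_N$. A \emph{block} is an object preceded by a
\emph{marker}, a path of two new vertices labeled~$1$. Let
\[
P=11\,X(a_1)\;11\,X(a_2)\cdots 11\,X(a_N),
\]
and let $G$ be the following chain of $2N-1$ blocks, in which each arrow is a
single edge:
\[
\underbrace{\boxed{1\to1\to U}\to\cdots\to\boxed{1\to1\to U}}_{N-1}
\to\boxed{1\to1\to Y}\to
\underbrace{\boxed{1\to1\to U}\to\cdots\to\boxed{1\to1\to U}}_{N-1}.
\]

Inside an object, the label $1$ appears only on middle vertices of constants, and
their neighbors are labeled~$0$. Hence $11$ can be read only on a marker, and any
occurrence of $P$ starts at the beginning of a block. Every path across a block
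has $h+2$ vertices, which is the length of each piece $11\,X(a_i)$. So the
occurrence crosses $N$ consecutive blocks and reads one piece in each. One of
these blocks is the middle one, so $X(a_i)\fits Y$ for some~$i$.

Conversely, suppose $X(a_i)\fits Y$. Start $i-1$ blocks before the middle, read
the $i$th piece in the middle block, and read the other pieces in the blocks that
hold $U$. By Lemma~\ref{lem:main}, then, $P$ occurs in $G$ if and only if $F$ is
satisfiable.

The graph is a DAG with binary labels. Each vertex is created with total degree
at most two. It later gains at most one edge, at the moment when it stops being a
source or a sink. So all total degrees are at most three. Finally,
$|P|=\Oh(Ns)$ and $|E|=\Oh(Ns^2)$. The running time is $\Oh(Ns)$ plus a term
linear in the size of $Y$. This is $\Oh(|E|)$, because $G$ contains $Y$ and at
least $N$ copies of $U$.
\end{proof}

\section{Reduction from Formula-SAT to Subtree Isomorphism}\label{sec:tree}

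\subsection{Technical Overview}

To reuse Lemma~\ref{lem:main} we only have to interpret constants, pairs and
forks as trees. A fork is just a vertex with one or two children. A pair must
keep its two arguments in order, and we achieve this by giving their parents
different numbers of children.

\subsection{Reduction}

Write $\bullet$ for the one-vertex tree. For any trees $Y$ and $Y'$, let $[Y]$ and
$[Y,Y']$ consist of a new root whose children are the roots of the arguments.
These are our forks. Define (Figure~\ref{fig:trees})
\[
C_1=[\bullet],\qquad C_0=C_*=[\bullet,\bullet],\qquad
\pair{Y}{Y'}=\bigl[\,[Y],\,[Y',\bullet]\,\bigr].
\]
Every object is now a binary tree with at least one edge. Its height is the
number of edges on a longest downward path. Write $X\fits Y$ if some embedding of
$X$ in $Y$ sends root to root.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.7pt},
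  obj/.style={draw,minimum size=6mm}]
\node[pt] (a0) at (0,0) {};
\node[pt] (a1) at (0,-.7) {};
\node[pt] (b0) at (2,0) {};
\node[pt] (b1) at (1.6,-.7) {};
\node[pt] (b2) at (2.4,-.7) {};
\node[pt] (c0) at (5,0) {};
\node[pt] (c1) at (4.2,-.7) {};
\node[pt] (c2) at (5.8,-.7) {};
\node[obj] (c3) at (4.2,-1.6) {$Y$};
\node[obj] (c4) at (5.4,-1.6) {$Y'$};
\node[pt] (c5) at (6.3,-1.4) {};
\node[pt] (d0) at (8.6,0) {};
\node[obj] (d1) at (8.1,-.9) {$Y$};
\node[obj] (d2) at (9.1,-.9) {$Y'$};
\foreach \i/\j in {a0/a1,b0/b1,b0/b2,c0/c1,c0/c2,c1/c3,c2/c4,c2/c5,d0/d1,d0/d2}
  \draw (\i)--(\j);
\end{tikzpicture}
\caption{The constants $C_1$ and $C_0=C_*$, the pair $\pair{Y}{Y'}$ and the fork
$[Y,Y']$ as trees.}
\label{fig:trees}
\end{figure}

\begin{lem}\label{lem:trees}
These trees obey \textup{(R1)--(R4)}.
\end{lem}

\begin{proof}
Constants have height $1$, a fork adds $1$, and a pair adds $2$ to the larger
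height of its arguments. The size and time claims are clear, so (R1) holds. Rule
(R2) is read off the constants. For (R4), the only child of the root of $[X]$
must go to the root of an argument, and it may go to either.

For (R3), suppose $\pair{X}{X'}\fits\pair{Y}{Y'}$. The root of $[X',\bullet]$ has
two children, so it goes to the root of $[Y',\bullet]$. Therefore $[X]$ goes into
$[Y]$, and $X\fits Y$. Since $X'$ has an edge, it cannot go into $\bullet$, so
$X'\fits Y'$. Conversely, embeddings witnessing $X\fits Y$ and $X'\fits Y'$
extend to the pairs by matching the four added vertices.
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Apply Lemma~\ref{lem:main} to trees, and let $B$ be the complete binary tree with
$N$ leaves. As in~\cite{ABHVZ}, form $T_1$ from $B$ by replacing its leaves with
the $N$ trees $X(a)$. Form $T_2$ from $B$ by replacing one leaf with $Y$ and the
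others with copies of $U$.

The binary trees $T_1$ and $T_2$ have the same height. Any embedding therefore
sends root to root, as one sees by following a longest downward path of $T_1$. It
then preserves depth, so it matches the $N$ vertices at depth $k$ in $T_1$
bijectively with those in $T_2$. In particular, $X(a)\fits Y$ for some~$a$.

Conversely, suppose $X(a)\fits Y$. By swapping children in $B$, we can take the
leaf of $X(a)$ to the leaf of $Y$. Every other $X(a')$ then meets its own copy of
$U$, and $X(a')\fits U$. By Lemma~\ref{lem:main}, then, $T_1$ is contained in
$T_2$ if and only if $F$ is satisfiable.

We have $|T_1|=\Oh(Ns)$ and $|T_2|=\Oh(Ns^2)$. The running time is
$\Oh(Ns+|Y|)$. This is $\Oh(|T_2|)$, because $T_2$ contains $Y$ and at least
$N/2$ copies of $U$.
\end{proof}

\section{Discussion}\label{sec:disc}

The two reductions differ only in how they realize the four rules and how they
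choose $a$. The second step rests on the same fact in both cases: there are $N$
objects $X(a)$, and at most $N-1$ of them can be placed in copies of $U$. To treat
another matching problem in this way, it suffices to supply these two ingredients.

The graph $G$ is built by series and parallel compositions, so it is planar.
Theorem~\ref{thm:pmlg} thus also covers directed planar graphs of total degree
three, a case announced without details in~\cite{GHT}.

The second factor of $s$ comes only from the copies of $U_1$ and $U_2$ at OR
gates. If $F$ has depth $d\ge1$, each leaf lies below at most $d$ such gates, so
the same constructions give $|E|=\Oh(2^{n/2}sd)$ and $|T_2|=\Oh(2^{n/2}sd)$.

\end{document}
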